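\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Ex}[Th]{Example}
\newtheorem{Remark}[Th]{Remark}
\newtheorem{Setup}[Th]{Setup}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bP}{\mathbb P}
\newcommand{\bA}{\mathbb A}
\newcommand{\bD}{\mathbb D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\T}{\mathcal T}
\newcommand{\HH}{\mathrm H}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\perfd}{\mathrm{perfd}}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}
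\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}

\title{On Finite Generation and Projective Embeddings of Perfectoid Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a perfectoid algebra is a quotient of a perfectoid Tate algebra in finitely many variables if and only if it is a limit of a sequence of affinoid algebras of bounded dimension. We also show that every countable tower of finite covers of a $d$-dimensional projective variety, pulled back to the toric perfectoid cover of $\bP^d$, is Zariski closed in projectivoid space of dimension $2d+1$. The pullback is unnecessary in characteristic $p$. In characteristic zero it cannot be omitted, since there are Shimura varieties at infinite level with no nonconstant map to any projectivoid space.
\end{abstract}
\maketitle

\section{Introduction}

Most perfectoid spaces that occur in arithmetic are limits of towers of rigid spaces. This is how one obtains the perfectoid covers of toric varieties \cite[Section 8]{ScholzePS} and of abelian varieties \cite{AWS}, as well as Rapoport--Zink spaces and Shimura varieties at infinite level \cite{SW}, \cite{Torsion}. Each stage of such a tower brings new functions, so the limit is presented with infinitely many coordinates. To treat it by the methods of algebraic geometry, one would first like to know whether finitely many coordinates suffice.

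The natural ambient spaces are the perfectoid polydisc and the perfectoid cover $\bP^{N,\perf}$ of projective space, called \textit{projectivoid space}. Dorfsman-Hopkins \cite{DH} computed the Picard group of the latter and described maps into it in terms of line bundles. Dorfsman-Hopkins, Ray and Wear \cite{DRW} extended the computation to perfectoid covers of smooth complete toric varieties, and Heuer \cite{Heuer} treated many covers of varieties with good reduction. In this paper we take up the next question of projective geometry, namely which perfectoid spaces can be \textit{embedded}. The affinoid case has a complete answer. Throughout, $K$ is a perfectoid field of residue characteristic $p$.

\begin{Th}\label{main}
A perfectoid $K$-algebra $R$ is a quotient of $K\langle U_1^{1/p^\infty},\dots,U_N^{1/p^\infty}\rangle$ for some $N$ if and only if there are affinoid $K$-algebras $C_j$ of bounded dimension and continuous maps $C_1\to C_2\to\cdots\to R$ whose images have dense union. If $\dim C_j\le d$ for all $j$, one can take $N=12d+5$.
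\end{Th}

No smoothness is assumed, and the transition maps are arbitrary. In particular, all the spaces in the first paragraph are covered by affinoids whose rings are quotients of perfectoid Tate algebras. In characteristic $p$ we find generators by a Baire category argument, modelled on the proof of the Menger--N\"obeling embedding theorem \cite{HW}. The difficulty in characteristic zero is that generators must have compatible $p$-power roots, which functions of finite level usually lack. We overcome it by constructing a single series in two variables which takes every power bounded value on every perfectoid algebra.

The second theorem is global. Its limits and fiber products are formed in the category of perfectoid spaces.

\begin{Th}\label{projMain}
Let $X$ be a projective toric variety over $K$ with perfectoid cover $\cX^\perf$, and let $\cdots\to Y_1\to Y_0\to X$ be any sequence of finite morphisms. Then $\varprojlim_j (Y_j\times_X\cX^\perf)$ is isomorphic to a subspace of some $\bP^{N,\perf}$ cut out by homogeneous equations. For $X=\bP^d$ one can take $N=2d+1$, and this bound is optimal.
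\end{Th}

Every projective variety of dimension $d$ is finite over $\bP^d$. It follows that $\bP^{2d+1,\perf}$ contains every countable tower of finite covers of such a variety in characteristic $p$. Over $\mathbb C_p$ it contains the $p$-adic universal cover of every abelian variety of dimension $d$, and the whole absolute integral closure of every $d$-dimensional projective variety over $\overline\Q$ (Example \ref{examples}). On the other hand, some hypothesis is needed in characteristic zero.

\begin{Th}\label{shimuraMain}
Let $\cY$ be the infinite level cover at $p$ of a compact connected Shimura variety attached to a quadratic form of signature $(n,2)$, with $n\ge6$. Then every morphism from $\cY$ or its tilt to a projectivoid space is constant.
\end{Th}

The closest earlier results concern fields. Kedlaya and Temkin \cite{KT} found nonsurjective continuous endomorphisms of the completed algebraic closure of $\mathbb F_p((t))$. Gleason \cite{Gleason} showed that perfectoid Tate algebras can have transcendental field quotients, and Dine and Garzella \cite{DG} studied such quotients further. Perfectoidizations of finite algebras are studied in \cite{IN}. Graded perfectoid rings and their projective spectra are developed in \cite{IY} and \cite{Dine}. Our proof of Theorem \ref{projMain} shows that the graded ring of the tower is generated by finitely many elements of degree one.

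\section{Perfectoid Tate Algebras and Projectivoid Space}

We begin by fixing notation and collecting the results we will use. Put $F=K^\flat$ and fix a pseudouniformizer $t\in F$, with $|t|=|p|$ if $K$ has characteristic zero. A perfectoid algebra $R$ carries its spectral norm, and $R^\circ$ and $R^{\circ\circ}$ are the closed and open unit balls. In characteristic zero the map $a\mapsto a^\sharp$ induces an isomorphism $R^{\flat\circ}/t\cong R^\circ/p$. We write $\cM(R)=\cM(R^\flat)$ for the Berkovich spectrum.

A \textit{geometric point} is a map from $\Spa(C,C^+)$ with $C$ complete and algebraically closed. Tilting identifies the geometric points of a perfectoid space with those of its tilt. A map of affinoid perfectoid spaces which is bijective on geometric points is an isomorphism \cite[Lemma 5.4]{Diamonds}.

\begin{Def}
The \textit{perfectoid Tate algebra} is $\T_N(K)=K\langle U_1^{1/p^\infty},\dots,U_N^{1/p^\infty}\rangle$. A perfectoid $K$-algebra is \textit{$N$-generated} if it is a continuous quotient of $\T_N(K)$. For a perfectoid $F$-algebra $R$ and $u\in(R^\circ)^N$, we write $\psi_u:\T_N(F)\to R$ for evaluation at $u$.
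\end{Def}

We need the following theorem of Bhatt and Scholze, stated here on generic fibers.

\begin{Prop}[{\cite[Theorem 7.4, Remark 7.5 and Theorem 10.11]{BS}}]\label{perfd}
Let $A$ be a perfectoid $K$-algebra, $Z=\Spa(A,A^\circ)$, and $B$ an integral $A$-algebra. The functor $\Spa(R,R^+)\mapsto\Hom_A(B,R)$ on affinoid perfectoid spaces over $Z$ is represented by an affinoid perfectoid space $Z_B$, whose ring of functions we denote by $B_\perfd$. If $B'\to B$ is a surjection of integral $A$-algebras, then $B'_\perfd\to B_\perfd$ and its tilt are surjective.
\end{Prop}

For $B=A/I$ we write $V(I)=Z_B$ and call it a \textit{Zariski closed} subspace of $Z$.

\begin{Lemma}\label{surj}
Let $\psi:S\to R$ be a continuous map of perfectoid $K$-algebras.
\begin{enumerate}[(i)]
\item If $K$ has characteristic $p$ and $\psi$ is surjective, then $\psi(S^{\circ\circ})=R^{\circ\circ}$.
\item The map $\psi$ is surjective if and only if $\psi^\flat$ is.
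\end{enumerate}
\end{Lemma}
\begin{proof}
In (i), the set $\psi(S^{\circ\circ})$ is open by the open mapping theorem, and it is stable under $p$th roots. It therefore contains every topologically nilpotent element.

For (ii) we may assume $K$ has characteristic zero. One direction is contained in Proposition \ref{perfd}. If $\psi^\flat$ is surjective, then (i) gives $R^{\circ\circ}\subseteq\psi(S^{\circ\circ})+pR^\circ$. Since $pR^\circ\subseteq\varpi R^{\circ\circ}$ for $|p|<|\varpi|<1$, successive approximation shows that $\psi$ is surjective.
\end{proof}

Let $\bD$ be the perfectoid unit disc. Its set of points over $(R,R^+)$ is the multiplicative monoid $R^{\flat+}$. An action of $\bD$ on an affinoid perfectoid space $Z$ gives expansions
\[f(z\cdot y)=\sum_{\lambda\in\Z[1/p]_{\ge0}}f_\lambda(y)z^\lambda\]
for functions $f$ on $Z$ and on $Z^\flat$. Here $\|f_\lambda\|\le\|f\|$, the component $f_\lambda$ is homogeneous of degree $\lambda$, and $f=\sum f_\lambda$. The scaling action on the polydisc gives the usual grading of $\T_{N+1}(K)$. A closed ideal is \textit{homogeneous} if it contains the components of its elements.

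\begin{Def}
Let $J\subseteq\T_{N+1}(K)$ be a homogeneous ideal. We denote by $V_+(J)\subseteq\bP^{N,\perf}$ the subspace on which the homogeneous elements of $J$ vanish. Its intersection with the $i$th standard chart is the slice $\{U_i=1\}$ of $V(J)$, where all roots of $U_i$ are also set equal to $1$. Such subspaces of $\bP^{N,\perf}$ are called \textit{Zariski closed}.
\end{Def}

\begin{Remark}\label{tiltInv}
The spaces $V(J)$ with $J$ homogeneous are exactly the $\bD$-stable Zariski closed subspaces of the polydisc. By Lemma \ref{surj}, tilting therefore matches the Zariski closed subspaces of $\bP^{N,\perf}_K$ with those of $\bP^{N,\perf}_F$.
\end{Remark}

\subsection{A Criterion for Generation}

A Banach space is of \textit{countable type} if it has a dense subspace of at most countable dimension.

\begin{Lemma}\label{countable}
Let $R$ be a perfectoid $K$-algebra of countable type and $\varpi\in K$ a pseudouniformizer. There is a countable set $H\subseteq R^\circ$ whose closed $K^\circ$-span contains $\varpi R^\circ$. Moreover $R^\flat$ is of countable type.
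\end{Lemma}
\begin{proof}
Choose $\alpha<1$ with $\alpha^2\ge|\varpi|$. By \cite[2.7.2]{BGR} there is a Schauder basis $(e_i)$ with $\|\sum c_ie_i\|\ge\alpha\max\|c_ie_i\|$. Since $|K^\times|$ is dense, we can rescale so that $\alpha\le\|e_i\|\le1$. Then $H=\{e_i\}$ works.

In characteristic zero take $\varpi=(t^{1/p})^\sharp$ and lift $H$ modulo $p$ to $H'\subseteq R^{\flat\circ}$. Every element of $t^{1/p}R^{\flat\circ}$ lies in the span of $H'$ modulo $tR^{\flat\circ}$. Iterating shows that $H'$ spans a dense subspace.
\end{proof}

\begin{Lemma}\label{baire}
Let $R$ be a perfectoid $F$-algebra of countable type, $P\subseteq(R^\circ)^N$ a nonempty closed subset, and $V\subseteq\T_N(F)$ a closed subspace with unit ball $V^\circ$. Suppose that for each $h\in R^\circ$ the set
\[P_h=\{u\in P:\ th\in\psi_u(V^\circ)+t^3R^\circ\}\]
is dense in $P$. Then $\psi_u(V)=R$ for some $u\in P$.
\end{Lemma}
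\begin{proof}
For fixed $\Phi\in\T_N(F)$ the map $u\mapsto\Phi(u)$ is continuous, so $P_h$ is open. Take $H$ as in Lemma \ref{countable} with $\varpi=t$. By the Baire category theorem some $u$ lies in $P_h$ for all $h\in H$. For this $u$ we have $t^2R^\circ\subseteq\psi_u(V^\circ)+t^3R^\circ$, and successive approximation gives $t^2R^\circ\subseteq\psi_u(V^\circ)$.
\end{proof}

\section{Finite Covers of Perfectoid Spaces}

In this section $A$ is a perfectoid $K$-algebra, $Z=\Spa(A,A^\circ)$, and $B$ is a finite $A$-algebra. We put $R=(B_\perfd)^\flat$. The fiber of $Z_B$ over a geometric point $\Spa(C,C^+)\to Z$ is the finite set $\Hom_A(B,C)$, which does not depend on $C^+$.

When $B$ is ramified, $R$ need not be finite over $A^\flat$. We show that the number of its generators can still be bounded in terms of dimension alone. The first step adapts the classical Chow equations of a finite cover to the tilt.

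\begin{Lemma}\label{closed}
Suppose that $u\in(R^{\circ\circ})^r$ separates the points of each geometric fiber of $Z_B\to Z$. Then the map $A^\flat\langle U_1^{1/p^\infty},\dots,U_r^{1/p^\infty}\rangle\to R$ sending $U_i$ to $u_i$ is surjective.
\end{Lemma}
\begin{proof}
Write $B$ as a quotient of $B'=A[X_1,\dots,X_m]/(P_1(X_1),\dots,P_m(X_m))$, with the $P_i$ monic and nonconstant. By Proposition \ref{perfd} we have $R=R'/I$, where $R'=(B'_\perfd)^\flat$. Lift $u$ to a tuple $u'$ in $R'$.

Let $\widetilde A$ be a finite faithfully flat $A$-algebra over which all the $P_i$ factor into linear terms, and put $\widetilde Z=Z_{\widetilde A}$. Then $\widetilde Z\to Z$ is a $v$-cover. Choosing one linear factor of each $P_i$ in all possible ways gives maps $\sigma_1,\dots,\sigma_e:\widetilde Z\to Z_{B'}$. If $\tilde z$ is a geometric point above $z$, the points $\sigma_k(\tilde z)$ list the fiber of $Z_{B'}$ over $z$, with multiplicities that depend only on $z$.

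For $g_1,\dots,g_s\in I$ consider the polynomial
\[\prod_{k=1}^e\Big(\sum_{i=1}^r\Lambda_i(U_i-\sigma_k^*u_i')+\sum_{l=1}^s\Lambda'_l\,\sigma_k^*g_l\Big)\in\cO(\widetilde Z^\flat)[U,\Lambda,\Lambda'].\]
The value of each coefficient at $\tilde z$ depends only on $z$. The structure sheaf is a $v$-sheaf \cite[Theorem 8.7]{Diamonds}, so the polynomial lies in $A^\flat[U,\Lambda,\Lambda']$. Let $J\subseteq A^\flat\langle U^{1/p^\infty}\rangle$ be the ideal generated by its coefficients with respect to $\Lambda$ and $\Lambda'$, for all finite lists $g_1,\dots,g_s$.

A product of linear forms over a field is zero exactly when one factor is zero. Hence a geometric point $(z,c)$ of the relative polydisc lies in $V(J)$ exactly when, for each finite list, some point $y$ of the fiber of $Z_{B'}$ over $z$ has $u'(y)=c$ and $g_1(y)=\dots=g_s(y)=0$. The fiber is finite, so this holds exactly when $c=u(y)$ for some $y$ in the fiber of $Z_B$. By hypothesis such a $y$ is unique. Thus $Z_B^\flat\to V(J)$ is bijective on geometric points, and is an isomorphism.
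\end{proof}

\begin{Def}
A subset $M$ of the Berkovich spectrum of a perfectoid $K$-algebra has \textit{residual dimension at most $d$} if, for each $x\in M$, the residue field of the valued field $\mathcal H(x)$ has transcendence degree at most $d$ over that of $K$.
\end{Def}

This condition is invariant under tilting. A point of $Z_B$ has the same residual dimension as its image $z\in Z$, because it is defined over the completed algebraic closure of $\mathcal H(z)$.

\begin{Lemma}\label{general}
Let $S$ be a perfectoid $F$-algebra and $M\subseteq\cM(S)$ a compact set of residual dimension at most $d$. Let $E$ be a Banach $F$-space and $\Delta:E\to S$ a bounded linear map whose image has no common zero on $M$. Then the tuples $(e_0,\dots,e_d)\in E^{d+1}$ for which the $\Delta e_i$ have no common zero on $M$ form a dense open set.
\end{Lemma}
\begin{proof}
Openness follows from compactness. Also by compactness, $M$ is a finite union of compact sets on each of which a single function $\Delta h$ has no zero. So we may assume that $\Delta h$ has no zero on $M$.

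Given $(e_i)$, the functions $-\Delta e_i/\Delta h$ map $M$ onto a compact subset $\Sigma$ of the Berkovich affine space of dimension $d+1$. Let $\rho\in|F^\times|$. The Gauss point of radius $\rho$ has residual dimension $d+1$, so it is not in $\Sigma$.

This Gauss point is a limit of points $a\in F^{d+1}$ with $|a_i|$ close to $\rho$. Indeed, given finitely many polynomials, the density of $|F^\times|$ lets us choose such an $a$ at which the nonzero terms of each polynomial have distinct absolute values. The absolute value of each polynomial at $a$ is then close to its Gauss norm.

We therefore find arbitrarily small $a\in F^{d+1}$ outside $\Sigma$. For these, the functions $\Delta(e_i+a_ih)$ have no common zero on $M$.
\end{proof}

\begin{Prop}\label{separate}
Let $M\subseteq\cM(R)$ be compact of residual dimension at most $d$. Call two distinct geometric points of $Z_B$ an \emph{$M$-pair} if they lie in the same geometric fiber and both lie over $M$. If a closed subspace $E\subseteq R$ separates all $M$-pairs, then the tuples in $E^{d+1}$ which separate all $M$-pairs are dense.
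\end{Prop}
\begin{proof}
Let $S$ be the tilt of $(B\otimes_AB)_\perfd$, and let $\Delta:E\to S$ be the difference of the two pullbacks. Let $b$ run through a finite set of generators of $B$ and $m$ through the positive integers. Define $M_{b,m}\subseteq\cM(S)$ to be the set of points with both projections in $M$ at which $|b\otimes1-1\otimes b|\ge1/m$. These sets are compact of residual dimension at most $d$, and the $M$-pairs are exactly the geometric points over their union. Apply Lemma \ref{general} to each of them, and then the Baire category theorem.
\end{proof}

Taking $M=\cM(R)$ and $E=R$, and applying Lemma \ref{closed}, gives the following.

\begin{Cor}\label{finiteCover}
If $A$ is $r$-generated and $\cM(A)$ has residual dimension at most $d$, then $B_\perfd$ is $(r+d+1)$-generated.
\end{Cor}

\section{Finite Generation}

We now prove Theorem \ref{main} in a slightly stronger form. Say that a perfectoid $K$-algebra $R$ has \textit{approximation dimension at most $d$} if each finite subset of $R$ can be approximated arbitrarily well inside the image of a continuous map $C\to R$, where $C$ is an affinoid $K$-algebra of dimension at most $d$.

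\begin{Th}\label{main2}
A perfectoid $K$-algebra of countable type and of approximation dimension at most $d$ is $(12d+5)$-generated.
\end{Th}

This gives one direction of Theorem \ref{main}. For the other, take $C_j=K\langle U_1^{1/p^j},\dots,U_N^{1/p^j}\rangle$. We assume throughout that $R\ne0$. The proof has three steps.
\begin{itemize}
\item \textbf{Perturbation Step:} In Section \ref{perturb} we find generators in characteristic $p$, assuming that finite subsets can be approximated inside subalgebras of bounded Krull dimension.
\item \textbf{Lifting Step:} In Section \ref{lift} we write every power bounded function in characteristic zero as a fixed series in two elements of the tilt.
\item \textbf{Tilting Step:} In Section \ref{tilt} we combine this series with Corollary \ref{finiteCover} to show that $R^\flat$ satisfies the assumption of the first step.
\end{itemize}

\subsection{Perturbations in Characteristic $p$}\label{perturb}

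Call a perfectoid $F$-algebra \textit{$d$-algebraic} if every finite tuple of its elements is a limit of tuples which generate $F$-algebras of Krull dimension at most $d$. An $N$-generated algebra is $N$-algebraic.

\begin{Prop}\label{charp}
Let $R$ be a $d$-algebraic perfectoid $F$-algebra of countable type, and put $N=2d+1$. There is $u\in(R^{\circ\circ})^N$ such that every element of $R$ has the form $\Phi(1,u)$, with $\Phi\in\T_{N+1}(F)$ homogeneous of degree one. In particular $R$ is $N$-generated.
\end{Prop}
\begin{proof}
We apply Lemma \ref{baire} with $P=\{1\}\times(R^{\circ\circ})^N$ and $V$ the part of degree one. Fix $u\in(R^{\circ\circ})^N$, $h\in R^\circ$ and $\tau\in F$ with $0<|\tau|<1$. After a small change of $u$ and $h$ we may assume that $D=F[u,h]$ has dimension at most $d$. It suffices to find $u'$ with $\|u'-u\|\le|\tau|$ and $\Phi\in V^\circ$ with $\Phi(1,u')=th$.

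We first bound $h$ on all of $\Spec D$. Let $\overline X\subseteq\bP^{N+1}_F$ be the closure of $\Spec D$, with homogeneous coordinates $X_0,\dots,X_{N+1}$ corresponding to $(1,u,h)$. The image of $F^\circ[X]$ in the homogeneous coordinate ring of $\overline X$ is finite free in each degree. Its special fiber thus has the same Hilbert function, and so has projective dimension at most $d$. Lifting a graded Noether normalization of the special fiber gives forms $y_1,\dots,y_{d+1}\in F^\circ[X]$, of a common degree $e\ge1$, with no common zero on it. Hence $\max|y_i|=1$ at every point of the affine cone over $\overline X$ with $\max|X_l|=1$. Put $y_i=0$ for $i>d+1$.

Let $\eta=t^{1/p}$. Choose $m$ so large that $n=em$ satisfies $|\eta|^{n-1}<|\tau|$, and define forms of degree $n$ by
\[s_0=X_0^n,\qquad s_i=X_iX_0^{n-1}+\tau y_i^m\quad(1\le i\le N),\qquad g=X_{N+1}X_0^{n-1}.\]
Put $\mu=\max_{0\le i\le N}|s_i|$. We claim that at each point of the cone with $\max|X_l|=1$,
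\begin{equation}\label{bound}
|\eta g|\le\mu\qquad\text{and}\qquad\mu\ge|\eta|^n.
\end{equation}
If $|X_0|\ge|\eta|$, both inequalities follow from $\mu\ge|s_0|$. Otherwise $|X_0|^{n-1}<|\tau|$, so $\mu=|\tau|$ and they hold again. By homogeneity, the first inequality holds on the whole cone. By the second, a sufficiently small change of $s_1,\dots,s_N$ leaves $\mu$ unchanged.

Next we use such a change to make $s$ injective. Let $\Gamma$ be the $n$th Veronese subring of the coordinate ring of $\overline X$, so that $s_i,g\in\Gamma_1$. Let $Q$ be the scheme of pairs $c\ne c'$ of points of $\Spec\Gamma$ with $s_0(c)=s_0(c')$. Since $s_0$ is a homogeneous nonzero divisor of positive degree, $s_0\otimes1-1\otimes s_0$ is a nonzero divisor, and $\dim Q\le2d+1=N$. For each pair in $Q$, the equations $s_i(c)=s_i(c')$ impose $N$ independent linear conditions on $(s_1,\dots,s_N)\in\Gamma_1^N$. The incidence scheme therefore has dimension at most $\dim\Gamma_1^N$. Its nonempty fibers over $\Gamma_1^N$ are stable under scaling, so they have positive dimension, and its image is not Zariski dense.

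After a small change of $s_1,\dots,s_N$, the map $s:\Spec\Gamma\to\bA^{N+1}$ is therefore injective on geometric points. It is finite because the $s_i$ have no common zero outside the vertex. So $F[s]\subseteq\Gamma$ induces a universal homeomorphism on spectra. By \cite[Tag 0CNF]{Stacks} there is a power $q$ of $p$ and a form $G\in F[U_0,\dots,U_N]$ of degree $q$ with $G(s)=(\eta g)^q$.

Finally we control the coefficients. Let $I$ be the homogeneous ideal of relations among the $s_i$. By \eqref{bound}, $G$ has supremum norm at most $1$ in the affinoid algebra $F\langle U\rangle/IF\langle U\rangle$, so it is power bounded there \cite[6.2.3]{BGR}. Thus $G^{p^k}$ is congruent to a series $G_k$ whose Gauss norm is bounded independently of $k$. Passing to a homogeneous component, we may take $G_k$ to be a form of degree $qp^k$ with $G_k(s)=(\eta g)^{qp^k}$. For large $k$,
\[\Phi=(t/\eta)\,G_k^{1/(qp^k)}\]
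has degree one and norm at most $1$. The substitution $X\mapsto(1,u,h)$ sends $g$ to $h$ and sends $s$ to a tuple $(1,u')$ with $\|u'-u\|\le|\tau|$. Hence $\Phi(1,u')=th$.
\end{proof}

\subsection{A Universal Series}\label{lift}

Here $K$ has characteristic zero. For $x,y\in R^{\flat\circ}$ and $\Theta\in\T_2(K)$, let $\Theta(x,y)\in R$ be the image of $\Theta$ under the untilt of $\psi_{(x,y)}$.

\begin{Prop}\label{series}
There is $\Theta\in\T_2(K)$ with the following property. For every perfectoid $K$-algebra $R$ and every $g\in R^\circ$ there are $x,y\in R^{\flat\circ}$ with $\Theta(x,y)=g$.
\end{Prop}
\begin{proof}
Write the norms additively as $v$, with $v(p)=v(t)=1$. Fix $\gamma\in K$ with $0<v(\gamma)<1$ and put
\[\Theta=p^{-3}\Big(\log(1+t^{1/p}U_1)^\sharp+\gamma\log(1+t^{1/p}U_2)^\sharp\Big).\]
Let $I$ be the open interval $(\frac1{p-1},\frac p{p-1})$ and let $\epsilon=(-1)^{p-1}$. We claim that for $\theta\in I$ and $a\in R^\flat$ with $v(a)\ge\theta$,
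\begin{equation}\label{logEstimate}
v\big(\log(1+a)^\sharp-\epsilon a^\sharp\big)\ge\min\{2\theta,\ p\theta-1,\ 1+\theta/p\}>\theta.
\end{equation}
Put $a_n=(a^{1/p^n})^\sharp$. Then $(1+a)^\sharp=\lim(1+a_n)^{p^n}$, so
\[\log(1+a)^\sharp=\lim_{n\to\infty}\sum_{m\ge1}(-1)^{m-1}\frac{p^na_n^m}{m}.\]
For $m=p^{n+i}m'$ with $p\nmid m'$, the $m$th term has valuation at least $\theta p^im'-i$. The term $m=p^n$ equals $\epsilon a^\sharp$, and the other terms with $i=0$ have valuation at least $2\theta$. The function $i\mapsto\theta p^i-i$ is convex, and for $\theta\in I$ its values at $\pm1$ exceed its value at $0$. This proves \eqref{logEstimate}.

The interval $I$ has length one, so $I+\Z$ and $I+v(\gamma)+\Z$ cover $\mathbb R$. By compactness the same holds for a closed subinterval $I'\subset I$. Choose $\kappa\in v(K^\times)$ with $0<\kappa\le1$, such that the minimum in \eqref{logEstimate} is at least $\theta+\kappa$ for all $\theta\in I'$.

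Suppose $f\in R$ has $v(f)\ge w$, where $w\ge3$ lies in $v(K^\times)$. Write $w=\theta+k+\delta v(\gamma)$ with $\theta\in I'$, $k\in\Z_{\ge0}$ and $\delta\in\{0,1\}$. Since $R^{\flat\circ}/t\cong R^\circ/p$, there is $a\in R^\flat$ with
\[v(a)\ge\theta\qquad\text{and}\qquad v\big(a^\sharp-\epsilon p^{-k}\gamma^{-\delta}f\big)\ge\theta+1.\]
As $\log(1+a^{p^k})^\sharp=p^k\log(1+a)^\sharp$, the estimate \eqref{logEstimate} gives
\[v\big(f-\gamma^\delta\log(1+a^{p^k})^\sharp\big)\ge w+\kappa.\]
Start with $f=p^3g$ and $w=3$, and repeat this on the successive errors. The integers $k$ tend to infinity, so the factors $1+a^{p^k}$ tend to $1$. Each of them lies in $1+t^{1/p}R^{\flat\circ}$. Write the product of the factors with $\delta=0$ as $1+t^{1/p}x$, and the product of those with $\delta=1$ as $1+t^{1/p}y$. Then $\Theta(x,y)=g$.
\end{proof}

\begin{Remark}
The existence of $\Theta$ is suggested by the theory of Banach--Colmez spaces \cite{Colmez}. On the Fargues--Fontaine curve, a nonrational modification of $\cO(1)^2$ has slope $1/2$, and bundles of positive slope have no $\HH^1$ over an affinoid perfectoid base \cite[Section II.2]{FS}. Proposition \ref{series} is an explicit and bounded form of the resulting surjectivity.
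\end{Remark}

\subsection{Passage to the Tilt}\label{tilt}

\begin{Lemma}\label{factor}
Let $C$ be an affinoid $K$-algebra of dimension at most $d$. Every continuous map from $C$ to a perfectoid $K$-algebra $R$ factors through a $(6d+2)$-generated perfectoid $K$-algebra.
\end{Lemma}
\begin{proof}
Choose a finite map $K\langle T_1,\dots,T_d\rangle\to C$, and let $g_i\in R^\circ$ be the image of $T_i$. We first factor $K\langle T\rangle\to R$ through a perfectoid algebra $A$ which is $(4d+1)$-generated and has residual dimension at most $2d$. In characteristic $p$ we take $A=\T_d(K)$.

In characteristic zero write $g_i=\Theta(x_i,y_i)$, using Proposition \ref{series}. Let $A$ be the rational localization of $\T_{2d}(K)$ defined by the conditions $|\Theta(U_{2i-1},U_{2i})|\le1$. The elements $x_i,y_i$ define a map $A\to R$, and $T_i\mapsto\Theta(U_{2i-1},U_{2i})$ gives the factorization.

By \cite[Theorem 6.3]{ScholzePS}, $A^\flat$ is a rational localization of $\T_{2d}(F)$. The functions defining it can be perturbed into $F[U^{1/p^\infty}]$. So $A^\flat$ has a dense subalgebra which is the image of $F[U^{1/p^\infty}][1/f]$ for some $f$. It follows that $A^\flat$ is of countable type, is $2d$-algebraic, and has residual dimension at most $2d$. By Proposition \ref{charp} it is $(4d+1)$-generated.

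Now $B=A\otimes_{K\langle T\rangle}C$ is a finite $A$-algebra which maps to $R$. Hence $C\to R$ factors through $B_\perfd$, and Corollary \ref{finiteCover} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Lemmas \ref{surj} and \ref{countable} and Proposition \ref{charp}, it is enough to show that $R^\flat$ is $(6d+2)$-algebraic. In characteristic $p$ this is immediate from Lemma \ref{factor}.

In characteristic zero, fix $f_1,\dots,f_m\in R^{\flat\circ}$ and $k\ge0$. Choose $C\to R$ with $\dim C\le d$, and elements $c_i\in C$ whose images are congruent to $(f_i^{1/p^k})^\sharp$ modulo $pR^\circ$. Replacing $C$ by a Weierstrass localization, we may assume that the $c_i$ are power bounded. Factor $C\to S\to R$ as in Lemma \ref{factor}, and choose $a_i\in S^{\flat\circ}$ with $a_i^\sharp\equiv c_i$ modulo $pS^\circ$.

The image of $a_i$ in $R^{\flat\circ}$ is congruent to $f_i^{1/p^k}$ modulo $t$. The image of $a_i^{p^k}$ is therefore congruent to $f_i$ modulo $t^{p^k}$. Since $S^\flat$ is $(6d+2)$-algebraic and $k$ is arbitrary, $R^\flat$ is $(6d+2)$-algebraic.
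\end{proof}

\begin{Cor}
Let $\cY$ be a perfectoid tilde limit of a sequence of rigid spaces of dimension at most $d$, with finite transition maps. Then $\cY$ is covered by open affinoids $\Spa(R,R^+)$ with $R$ a quotient of $\T_{12d+5}(K)$.
\end{Cor}
\begin{proof}
By \cite[Lemma 2.4]{Heuer}, $\cY$ is covered by affinoid perfectoid subsets whose rings have the form in Theorem \ref{main}.
\end{proof}

We also find that Zariski closed subspaces of projectivoid space, of any dimension, can be affinoid.

\begin{Cor}\label{affinoidProj}
Let $R$ be as in Theorem \ref{main2}, and let $R^+$ be the integral closure of $K^\circ+R^{\circ\circ}$. Then $\Spa(R,R^+)$ is isomorphic to a Zariski closed subspace of $\bP^{12d+5,\perf}$ which misses a coordinate hyperplane.
\end{Cor}
\begin{proof}
By Remark \ref{tiltInv} we may replace $R$ by its tilt. Take $u$ as in Proposition \ref{charp}, and let $J$ be the closed span of the homogeneous $\Phi$ with $\Phi(1,u)=0$. Applying Frobenius, we see that $\Phi\mapsto\Phi(1,u)$ maps the part of degree $p^k$ onto $R$ for every $k\in\Z$.

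Let $c=(c_0:\dots:c_N)$ be a rank one geometric point of $V_+(J)$. There are $\Phi_i$ of degree $1/p$ with $U_i-U_0^{1-1/p}\Phi_i\in J$. Hence $c_0\ne0$, and we may take $c_0=1$. Evaluation at $c$ is bounded on the part of degree $p^k$, so it induces a continuous linear functional $\chi$ on $R$. Multiplying by powers of $U_0$ shows that $\chi$ is independent of $k$ and multiplicative. Thus $c_i=\chi(u_i)$ has absolute value less than $1$.

So $V_+(J)$ lies in the zeroth chart. There it has the same geometric points as the Zariski closed subspace $\Spa(R,R^+)$ defined by $\psi_u$.
\end{proof}

\section{Projective Embeddings of Perfectoid Covers}

We turn to towers of projective varieties. Let $\varphi:\bP^n\to\bP^n$ raise each coordinate to the $p$th power.

\begin{Setup}\label{setup}
Let $f_j:Y_{j+1}\to Y_j$ and $\pi_j:Y_j\to\bP^n_K$, for $j\ge0$, be finite morphisms of $K$-schemes with $\pi_j\circ f_j=\varphi\circ\pi_{j+1}$. Assume $\dim Y_0\le d$. Let $\cY$ be the functor $W\mapsto\varprojlim_j\Hom(W,Y_j^{\mathrm{ad}})$ on perfectoid spaces over $K$.
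\end{Setup}

If the tower has a perfectoid tilde limit, that limit represents $\cY$ by \cite[Proposition 2.4.5]{SW}. We do not assume that it has one.

\begin{Th}\label{embedding}
In Setup \ref{setup}, the functor $\cY$ is represented by a Zariski closed subspace of $\bP^{n+d+1,\perf}$.
\end{Th}

\subsection{Construction of the Cone}

Put $A=K\langle x_0^{1/p^\infty},\dots,x_n^{1/p^\infty}\rangle$ and $A_j=K[x_0^{1/p^j},\dots,x_n^{1/p^j}]$. Consider the graded ring
\[B_j=K\oplus\bigoplus_{m\ge1}\HH^0(Y_j,\pi_j^*\cO(m)),\]
with the $m$th summand placed in degree $m/p^j$. It is finite over $A_j$, and pullback gives graded maps $B_j\to B_{j+1}$. Let $Z_j$ be the space attached to $A\otimes_{A_j}B_j$ by Proposition \ref{perfd}, and let $Z_\infty=\varprojlim Z_j$. For $j\le\infty$ put $R_j=\cO(Z_j^\flat)$.

A point of $Z_j$ over $(S,S^+)$ is a pair $(x,\beta)$, where $x\in(S^{\flat+})^{n+1}$ and $\beta:B_j\to S$ is a $K$-algebra map sending $x_i^{1/p^j}$ to $(x_i^{1/p^j})^\sharp$. An element $z\in\bD(S,S^+)$ acts by multiplying $x$ by $z$, and multiplying $\beta$ by $(z^\lambda)^\sharp$ in degree $\lambda$. This gives compatible gradings on the $R_j$. We write $E_j\subseteq R_j$ for the part of degree one, and $E_j^{\circ\circ}$ for its open unit ball.

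\begin{Lemma}\label{level}
For $j<\infty$, the map $\psi_{(x,u)}:\T_{n+d+2}(F)\to R_j$ is surjective for a dense set of $u\in(E_j^{\circ\circ})^{d+1}$.
\end{Lemma}
\begin{proof}
Let $M\subseteq\cM(R_j)$ be the union of the slices $\{x_i=1\}$. A geometric point of such a slice gives a point of the scheme $Y_j$, and it is defined over a completed algebraic closure of the residue field of that point. Since $\dim Y_j\le d$, the compact set $M$ has residual dimension at most $d$.

Consider an $M$-pair lying in the slice $\{x_i=1\}$. It is separated by some homogeneous $h\in R_j$. After taking $p$th roots we may assume that $h$ has degree $\lambda\le1$. Then $x_i^{1-\lambda}h\in E_j$ also separates the pair. By Proposition \ref{separate}, a dense set of $u\in(E_j^{\circ\circ})^{d+1}$ separates all $M$-pairs.

Every rank one geometric fiber over a point $x\ne0$ is obtained from a fiber in one of the slices by the action of a nonzero $z$. By homogeneity $u$ separates its points. The fiber over $x=0$ is a single point, because $B_j/(x_0^{1/p^j},\dots,x_n^{1/p^j})$ is a finite graded algebra whose part of degree zero is $K$. Now apply Lemma \ref{closed}.
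\end{proof}

\subsection{Passage to the Limit}

\begin{proof}[Proof of Theorem \ref{embedding}]
The ring $\cO^+(Z_\infty^\flat)$ is the completed colimit of the rings $\cO^+(Z_j^\flat)$. So the images of the $R_j^{\circ\circ}$ have dense union in $R_\infty^{\circ\circ}$. Taking components of degree one gives the same statement for $E_\infty^{\circ\circ}$. Each $R_j$ with $j<\infty$ is of countable type by Lemma \ref{level}, and hence so is $R_\infty$.

We apply Lemma \ref{baire} with $P=\{x\}\times(E_\infty^{\circ\circ})^{d+1}$ and $V=\T_{n+d+2}(F)$. Fix $h\in R_\infty^\circ$ and $(x,u)\in P$. For large $j$ there is $r\in R_j^{\circ\circ}$ whose image is congruent to $th$ modulo $t^3R_\infty^\circ$. For large $j$ there is also $u'\in(E_j^{\circ\circ})^{d+1}$ whose image is as close to $u$ as we wish. By Lemma \ref{level} we may assume that $(x,u')$ generates $R_j$. Then $r\in\psi_{(x,u')}(V^\circ)$ by Lemma \ref{surj}(i), which proves that $P_h$ is dense.

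We obtain a graded surjection $\psi_{(x,u)}:\T_{n+d+2}(F)\to R_\infty$. Let $J$ be its kernel. The $(C,C^+)$-points of both $Z_\infty^\flat$ and $V(J)$ are the continuous maps $R_\infty\to C$ sending each $x_i$ into $C^+$. Hence $Z_\infty^\flat=V(J)$.

At a nonzero rank one point of $V(J)$ we have $x\ne0$, and scaling to a slice shows that $\max|u_l|<\max|x_i|$. So $V_+(J)$ is covered by the charts belonging to $x_0,\dots,x_n$. The $i$th of these is the tilt of the slice $\{x_i=1\}$ of $Z_\infty$. Since $B_j/(x_i^{1/p^j}-1)$ is the coordinate ring of $\pi_j^{-1}\{x_i\ne0\}$, this slice represents the part of $\cY$ above the $i$th chart of $\bP^{n,\perf}$. In both $V_+(J)$ and $\cY$, the charts are glued by the action of the units $x_i/x_l$. The untilt of $V_+(J)$ therefore represents $\cY$, and it is Zariski closed by Remark \ref{tiltInv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{projMain}]
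Embed $X$ in some $\bP^n$ by characters, using the identity map when $X=\bP^d$. The $p$th power map of $X$ is then the restriction of $\varphi$. Apply Theorem \ref{embedding} to the schemes $Y_j\times_{X,\varphi^j}X$.

For optimality let $d\ge1$, and let every $Y_j$ be the disjoint union of two copies of $\bP^d$. An embedding in $\bP^{2d,\perf}$ would give, after tilting, two nonconstant maps $\bP^{d,\perf}\to\bP^{2d,\perf}$ with disjoint images. By the computation of line bundles and their sections in \cite{DH}, these are given by tuples $f$ and $g$ of homogeneous series of positive degree.

The minors $f_i(x)g_l(y)-f_l(x)g_i(y)$ have no common zero on the compact set where $\max|x_i|=\max|y_i|=1$. This remains true when $f$ and $g$ are replaced by nearby finite sums, and then by $p$-powers of those sums. We get two finite morphisms $\bP^d\to\bP^{2d}$ with disjoint images, contradicting B\'ezout's theorem.
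\end{proof}

\begin{Ex}\label{examples}
Each of the following is Zariski closed in $\bP^{2d+1,\perf}$.
\begin{enumerate}
\item In characteristic $p$, the perfectoid limit of any sequence of finite covers of a projective variety of dimension $d$. Here $\varphi$ is bijective on points with values in perfect rings, so the pullback in Theorem \ref{projMain} changes nothing.
\item The cover $A_\infty\sim\varprojlim_{[p]}A$ of an abelian variety of dimension $d$ over $\mathbb C_p$. By a theorem of Heuer and Wear \cite{Wear}, its tilt is the corresponding cover of an abelian variety over $\mathbb C_p^\flat$, so (1) applies.
\item The absolute integral closure of an integral projective variety $Y$ of dimension $d$ over a countable subfield $k_0\subset K$, after base change to $K$. Fix a finite map $Y\to\bP^d$. Exhaust the algebraic closure of $k_0(Y)$ by finite extensions, the $j$th of which contains $p^j$th roots of the affine coordinates. The normalizations of $Y$ in these fields satisfy Setup \ref{setup} with $n=d$.
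\end{enumerate}
\end{Ex}

\subsection{Covers Without Projective Embeddings}

Let $K$ be algebraically closed of characteristic zero. A map to projectivoid space provides a line bundle with $p$-power roots of all orders. We show that in some towers such a bundle must be torsion. The use of the exponential to descend line bundles to finite level follows Heuer \cite{Heuer}.

\begin{Th}\label{obstruction}
Let $Y$ be a smooth connected projective variety over $K$. Let $\pi_1^{\text{\'et}}(Y)\to G$ be a continuous surjection onto a compact $p$-adic Lie group with semisimple Lie algebra, whose kernel $\Pi$ has $\Hom_{\mathrm{cts}}(\Pi,\Q_p/\Z_p)$ finite. Suppose that the corresponding $G$-cover $\cY$ is perfectoid. Then every morphism $f:\cY\to\bP^{N,\perf}$ is constant.
\end{Th}
\begin{proof}
Write $\cY=\varprojlim Y_j$ in the pro-\'etale site of $Y$, where $Y_j$ corresponds to an open normal subgroup $G_j$. The groups $\HH^i(G_j,\Z_p)$ are finitely generated. They are finite for $i=1,2$, by Lazard's comparison with Lie algebra cohomology \cite{Lazard} and Whitehead's lemmas. The groups $\HH^1(\cY,\Z/p^m)=\Hom_{\mathrm{cts}}(\Pi,\Z/p^m)$ have bounded order. The Hochschild--Serre spectral sequence then shows that $b_1(Y_j)=0$, and that the kernel of
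\begin{equation}\label{H2}
\HH^2(Y_j,\Z/p^m)\longrightarrow\HH^2(\cY,\Z/p^m)
\end{equation}
is killed by a power of $p$ independent of $m$.

The primitive comparison theorem \cite[Theorem 5.1]{PadicHodge} gives almost isomorphisms $\HH^i(Y_j,\Z/p^m)\otimes_{\Z_p}K^\circ\to\HH^i(Y_j,\cO^+/p^m)$. The same holds for $\cY$, since the cohomology of \'etale sheaves commutes with the limit in $j$ \cite[Lemma 3.16]{PadicHodge}. Passing to the limit in $m$, we get three facts.
\begin{enumerate}[(a)]
\item $\HH^0(\cY,\widehat\cO)=K$.
\item $\HH^1(\cY,\widehat\cO^+)$ is killed by a power of $p$.
\item $\HH^2(Y_j,\widehat\cO)\to\HH^2(\cY,\widehat\cO)$ is injective.
\end{enumerate}
The kernel of $\HH^2_{\text{\'et}}(Y_j,\cO)\to\HH^2(Y_j,\widehat\cO)$ is a quotient of $\HH^0(Y_j,\Omega^1)$, by the Hodge--Tate spectral sequence \cite[Section 3]{Survey}. It vanishes because $b_1(Y_j)=0$.

On the \'etale site, the map $a\mapsto\exp(p^2a)$ gives an exact sequence
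\[0\longrightarrow\cO^+\longrightarrow(\cO^+)^\times\longrightarrow(\cO^+/p^2)^\times\longrightarrow1,\]
and there is a compatible sequence for $\widehat\cO^+$ on the pro-\'etale site. Let $\cL=f^*\cO^+(1)$. Its reduction modulo $p^2$ descends to a class $\overline\cL$ on some $Y_j$. The boundary of $\overline\cL$ in $\HH^2_{\text{\'et}}(Y_j,\cO^+)$ vanishes on $\cY$. By the injectivity statements above, it is killed by a power of $p$. So a $p$-power of $\overline\cL$ lifts to an invertible $\cO^+$-module $\cN$ on $Y_j$. After passing to a further $p$-power, (b) gives $\cN|_\cY\cong\cL^{p^k}$ for some $k$.

The line bundle $\cN[1/p]$ is algebraic by GAGA. Its pullback to $\cY$ has $p^m$th roots for all $m$, so its Chern class modulo $p^m$ lies in the kernel of \eqref{H2}. The $p$-adic Chern class is therefore torsion. Thus $\cN[1/p]$ is numerically trivial, and it is torsion because $\Pic^0(Y_j)=0$.

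Hence $\cL[1/p]^{\otimes r}$ is trivial for some $r>0$. By (a), the $r$th powers of the sections $f^*U_i$ are constants. Choosing one of largest absolute value, we see that $f$ lands in a single chart. By (a) again, $f$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shimuraMain}]
Let $k\ne\Q$ be a totally real field. Let $q$ be a quadratic form over $k$ which has signature $(n,2)$ at one real place and is definite at the others, with $n\ge6$. Let $\mathbf K_p\mathbf K^p$ be a sufficiently small compact open subgroup of the finite adelic points of $\operatorname{Spin}(q)$, of product form. It defines a congruence subgroup $\Lambda$, and a smooth projective connected Shimura variety $Y$ with fundamental group $\widehat\Lambda$. The $\mathbf K_p$-cover $\cY$ is perfectoid by \cite{HJ}.

By strong approximation and Kneser's solution of the congruence subgroup problem for spin groups \cite{Kneser}, the map $\widehat\Lambda\to\mathbf K_p\mathbf K^p$ is surjective with finite kernel. So $\Pi$ is an extension of $\mathbf K^p$ by a finite group. Almost all factors of $\mathbf K^p$ are perfect, and each has an open pro-$\ell$ subgroup with $\ell\ne p$. Hence $\Hom_{\mathrm{cts}}(\Pi,\Q_p/\Z_p)$ is finite, and Theorem \ref{obstruction} applies. The statement for $\cY^\flat$ follows by tilting.
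\end{proof}

\begin{Remark}
We do not know whether a perfectoid cover of a projective variety in characteristic zero embeds as soon as an ample line bundle acquires compatible $p$-power roots on it. We make no claim that the constant $12d+5$ is optimal. Finally, we bound the number of coordinates but not the number of equations. Scholze's proof of weight-monodromy \cite[Section 9]{ScholzePS} needs complete intersections, so our embeddings give no new cases of that conjecture.
\end{Remark}

\end{document}
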